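# Local boundary behaviour and the area integral of solutions of the fractional heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u=e^{-t(-\Delta)^{\alpha/2}}f$, where $\alpha>0$ and $f$ is a real bounded distribution on $\mathbb R^d$. We prove the local Fatou theorem and the area theorem for $u$. Up to a null set, the following hold at the same boundary points: (i) $u$ has a finite non-tangential limit; (ii) $u$ is non-tangentially bounded; (iii) the area integral of $u$ is finite. For $\alpha>1$, a range which includes the heat equation, it already suffices that $u$ be bounded below on the vertical line over the point. This fails for every $\alpha\le1$.

**2020 MS Classification:** 42B25 (Primary); 31B25, 35R11, 42B08 (Secondary)

## 1. Introduction and main results

**1.1.** For a harmonic function in $\mathbb R^{d+1}_+$, non-tangential convergence, non-tangential boundedness and finiteness of Lusin's area integral occur at the same boundary points, apart from a null set. In the disc this goes back to Privalov, Marcinkiewicz–Zygmund and Spencer. In several variables it is due to Calderón [4, 5] and Stein [15], and Carleson [6] showed that a one-sided bound in a cone suffices. Local theorems for the heat equation were obtained by Hattemer [10] and Kemper [11]. These proofs restrict the function to a union of cones and apply the maximum principle or Green's formula there.

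Fefferman and Stein [9] showed that the *global* theory does not depend on the choice of the Poisson kernel. This raises the problem of whether the *local* theory holds for other approximate identities, and first of all for the semigroups $e^{-t(-\Delta)^{\alpha/2}}$.

For $\alpha<2$ the equation is non-local. The uncontrolled values outside the cones act on the solution inside them, and on a bounded set local solutions can approximate any smooth function [7]. The boundary theory known to us needs a global hypothesis, such as $f\in L^p$ or nonnegativity of the solution [2]. We know of no earlier local theorem for $0<\alpha<2$, $\alpha\ne1$. Here we settle the problem for every $\alpha>0$.

A second problem is whether cones can be replaced by vertical lines. For harmonic functions they cannot: Luzin and Privalov [13] constructed a trigonometric series which is Abel summable to $+\infty$ almost everywhere. On the other hand, Konyagin [12] proved that partial sums cannot tend to $+\infty$ on a set of positive measure. We show that vertical lines suffice exactly when $\alpha>1$. To our knowledge this is new even for the heat equation.

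**1.2.** A *bounded distribution* is a finite sum of derivatives of functions in $L^\infty(\mathbb R^d)$. Examples are $L^p$ functions with $p\ge1$, compactly supported distributions and periodic distributions. Throughout, $f$ is a real bounded distribution.

For $\alpha>0$ let $p_t$ be the kernel with Fourier transform $e^{-t|\xi|^\alpha}$. Then $u(x,t)=p_t*f(x)$ solves $\partial_tu+(-\Delta)^{\alpha/2}u=0$. We use $r=t^{1/\alpha}$ as the vertical variable and put
$$v_\alpha(x,r)=u(x,r^\alpha),\qquad U=v_1 .$$
Thus $U$ is the Poisson integral of $f$, and the natural approach regions for $u$ become the cones
$$\Gamma_a^h(x_0)=\{(x,r):\ |x-x_0|<ar,\ 0<r<h\}.$$
The symbols $\nabla$, $\Delta$ and $\partial^\gamma$ always refer to the variable $x$.

**1.3. Main results.**

**Definition 1.1.** A function $v$ on $\mathbb R^{d+1}_+$ has a *non-tangential limit* at $x_0$ if it has a finite limit at the vertex of every cone $\Gamma_a^h(x_0)$. It is *non-tangentially bounded* at $x_0$ if it is bounded in some such cone. Its area integral and its $g$-function are given by
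$$(S_{a,h}v)(x_0)^2=\iint_{\Gamma_a^h(x_0)}|\nabla v|^2\,r^{1-d}\,dx\,dr,\qquad (gv)(x_0)^2=\int_0^1|\nabla v(x_0,r)|^2\,r\,dr .$$

Our first result extends the theorems of Calderón and Stein.

**Theorem 1.2.** *Let $\alpha>0$ and let $E\subset\mathbb R^d$ be measurable. The following are equivalent:*

(i) *$v_\alpha$ has a non-tangential limit at almost every $x\in E$;*

(ii) *$v_\alpha$ is non-tangentially bounded at almost every $x\in E$;*

(iii) *for almost every $x\in E$ there are $a,h>0$ with $(S_{a,h}v_\alpha)(x)<\infty$.*

For $\alpha>1$ much weaker conditions suffice.

**Theorem 1.3.** *If $\alpha>1$, then* (i)–(iii) *are also equivalent to each of the following:*

(iv) *$\liminf_{r\to0}v_\alpha(x,r)>-\infty$ for almost every $x\in E$;*

(v) *$(gv_\alpha)(x)<\infty$ for almost every $x\in E$;*

(vi) *$U$ has a non-tangential limit at almost every $x\in E$.*

The restriction on $\alpha$ is sharp, by a variant of the Luzin–Privalov example.

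**Proposition 1.4.** *There is a periodic distribution $f$ such that, for every $\alpha\le1$ and almost every $x$, $v_\alpha(x,r)\to+\infty$ as $r\to0$.*

Together, Theorem 1.3 and Proposition 1.4 answer Luzin's question on summability to $+\infty$ for the Abel–Cartwright methods and series of tempered growth.

**Corollary 1.5.** *There is a real trigonometric series $\sum_{n\in\mathbb Z^d}c_ne^{in\cdot x}$, with coefficients of polynomial growth, whose means $\sum c_ne^{-t|n|^\alpha}e^{in\cdot x}$ tend to $+\infty$ as $t\to0$ on a set of positive measure if and only if $\alpha\le1$.*

**1.4. Remarks.** (a) Theorem 1.2 is unstable under small perturbations of the jump kernel, so it cannot follow from two-sided kernel bounds.

To see this, let $d=1$, $\alpha<2$, $\lambda_j=4^{j^2}$, and let $N\ge6$ be even. Take a real even $\phi\ne0$ with $\hat\phi\in C_c^\infty(-1,1)$, and put
$$\hat k(\xi)=\varepsilon|\xi|^{\alpha-N}\sum_{j\ge1}\hat\phi(|\xi|-\lambda_j).$$
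Then $k$ is of class $C^{N-2}$ and rapidly decreasing. For small $\varepsilon$, adding $k$ to the stable jump kernel gives a comparable kernel.

The perturbed solution with initial data $\hat f=\xi^N$ has Fourier transform $\xi^Ne^{-t|\xi|^\alpha+t\hat k}$. Expanding $e^{t\hat k}$ shows that, locally uniformly in $x\ne0$, this solution equals
$$2\varepsilon\phi(x)\sum_j t\lambda_j^\alpha e^{-t\lambda_j^\alpha}\cos\lambda_jx+o(1)\qquad(t\to0).$$
The sum is bounded, and at $t=\lambda_j^{-\alpha}$ it equals $e^{-1}\cos\lambda_jx+o(1)$. So the solution is non-tangentially bounded almost everywhere and has a non-tangential limit almost nowhere.

(b) The two ranges of $\alpha$ need different arguments. For $\alpha<1$ we run the equation backwards on Gevrey test functions. This bounds a grand maximal function, in the spirit of [9], by the values of $v_\alpha$ in a single cone. For $\alpha>1$ we use that $v_\alpha$ is entire in $x$, and we show that a lower bound on most vertical lines excludes exponentially large high frequencies.

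(c) The threshold $\alpha=1$ also occurs in null controllability [14], and propagation of smallness from measurable sets is used in that theory in [1]. Proposition 3.3 is a polynomial form of the observation of Donnelly and Fefferman [8] that most cubes of the size of a wavelength have bounded doubling.

(d) For $\alpha<1$ we do not decide whether a one-sided bound in a cone suffices.

Section 2 collects known facts, and Section 3 contains four elementary propositions. The case $\alpha<1$ is treated in Section 4 and the case $\alpha>1$ in Section 5. The case $\alpha=1$ of Theorem 1.2 is Proposition 2.2. Proposition 1.4 is proved in Section 6. The letters $c,C$ denote positive constants which may change from line to line.

## 2. Some facts on the semigroups, harmonic functions and polynomials

All derivatives of $p_1$ are bounded and integrable. Hence, with $K$ depending on $f$,
$$|\partial^\gamma v_\alpha(x,r)|\le C_\gamma\,r^{-|\gamma|}(1+r^{-K}).\tag{2.1}$$
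Any identity between kernels which converges in $L^1$ together with all derivatives may be applied to $f$. Replacing $f$ by $f(x_0+\rho\,\cdot)$ replaces $v_\alpha(x,r)$ by $v_\alpha(x_0+\rho x,\rho r)$.

Let $\mathcal L$ be the class of measurable $\omega\ge0$ on $(0,\infty)$ which are bounded on each $[\varepsilon,\infty)$ and lie in $L^2((0,1),dr/r)$. By Minkowski's inequality, if $\omega\in\mathcal L$ and $\nu$ is a positive measure with $\int(1+\log^+s)\,d\nu(s)<\infty$, then
$$r\mapsto\int\omega(rs)\,d\nu(s)\quad\text{belongs to }L^2((0,1),dr/r).\tag{2.2}$$

### 2.1. Subordination

For $0<\kappa<1$, the function $e^{-\lambda^\kappa}$ is the Laplace transform of a positive, continuous, unimodal probability density on $(0,\infty)$. This density is $O(\exp(-c\tau^{-\kappa/(1-\kappa)}))$ as $\tau\to0$. As $\tau\to\infty$ it equals $c_\kappa\tau^{-1-\kappa}+O(\tau^{-1-2\kappa})$, with $c_\kappa>0$. See [17, Chapter 2].

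Let $\alpha_0<\alpha$. Taking $\kappa=\alpha_0/\alpha$ and $\tau=s^\alpha$, we get
$$v_{\alpha_0}(x,r)=\int_0^\infty v_\alpha(x,rs)\,\eta(s)\,\frac{ds}s .\tag{2.3}$$
Here $\eta>0$ and $\int\eta\,ds/s=1$. The function $\eta$ vanishes to infinite order at $0$ and is $O(s^{-\alpha_0})$ at infinity. If $\alpha_0=1$ and $\beta=\alpha/(\alpha-1)$, then
$$\eta(s)\le Ce^{-cs^{-\beta}},\qquad \eta(s)=c_0s^{-1}+O(s^{-2})\quad(s\to\infty),\qquad c_0>0.\tag{2.4}$$

**Proposition 2.1.** *Let $\alpha_0<\alpha$ and $x\in\mathbb R^d$.*

(a) *If $v_\alpha(x,r)\to\ell\in(-\infty,+\infty]$ as $r\to0$, then $v_{\alpha_0}(x,r)\to\ell$.*

(b) *If $(gv_\alpha)(x)<\infty$, then $(gv_{\alpha_0})(x)<\infty$ and $\sup_r r|\nabla v_{\alpha_0}(x,r)|<\infty$.*

(c) *If $\alpha>1$ and $v_\alpha(x,\cdot)\ge0$, then $0\le U(x,ry)\le Cy\,U(x,r)$ for $r>0$ and $y\ge1$.*

*Proof.* Part (a) follows from (2.3) by dominated convergence or Fatou's lemma.

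For (b), put $\omega(r)=r|\nabla v_\alpha(x,r)|$, so that $\omega\in\mathcal L$. Then
$$r|\nabla v_{\alpha_0}(x,r)|\le\int\omega(rs)\,s^{-1}\eta(s)\,\frac{ds}s .$$
Now use (2.2) and the Cauchy–Schwarz inequality.

For (c), note that $s\eta(s)$ increases near $0$ and afterwards stays between two positive constants. Hence $\eta(s/y)\le Cy\,\eta(s)$ for $y\ge1$. ∎

### 2.2. Harmonic functions

**Proposition 2.2** ([4, 5, 6, 15]; see [16, Chapter VII]). *Let $H$ be real and harmonic in $\mathbb R^{d+1}_+$. Outside a null set of points $x_0$, the following are equivalent:*

- *$H$ has a non-tangential limit at $x_0$;*
- *$H$ is non-tangentially bounded at $x_0$;*
- *$H$ is bounded below in some cone $\Gamma_a^h(x_0)$;*
- *$(S_{a,h}H)(x_0)<\infty$ for some $a,h$.*

The classical area integral also contains $\partial_rH$. This makes no difference. Since $\partial_r^2H=-\Delta H$, interior estimates and (2.2) control that term in any smaller cone.

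### 2.3. The Remez inequality

**Proposition 2.3** ([3]). *For $0<\varepsilon<1$ there is $\kappa_d(\varepsilon)<\infty$, tending to $1$ as $\varepsilon\to0$, with the following property. If $B\subset\mathbb R^d$ is a ball, $|Z|\le\varepsilon|B|$, and $P$ is a polynomial of degree at most $N$, then*
$$\sup_B|P|\le\kappa_d(\varepsilon)^N\sup_{B\setminus Z}|P|.$$

We also use the standard fact that the supremum of such a $P$ on the unit ball of $\mathbb C^d$ is at most $C_d^N$ times its supremum on the real unit ball.

## 3. Some elementary propositions

The first proposition is the density argument of [16, Chapter VII]. Put
$$I_{a,h}F(x_0)=\iint_{\Gamma_a^h(x_0)}|F|^2r^{-d-1}\,dx\,dr .$$

**Proposition 3.1.** *Let $F$ be continuous on $\mathbb R^{d+1}_+$.*

(a) *If $F$ is non-tangentially bounded at each point of $E$, then at almost every point of $E$ it is bounded in every cone $\Gamma_a^h$.*

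(b) *Suppose that at each point of $E$ some $I_{a,h}F$ is finite. Then at almost every $x\in E$ all of them are finite, and $\int_0^1|F(x,r)|^2\,dr/r<\infty$.*

*Proof.* After a countable decomposition we may assume that $E$ is bounded and that $a$, $h$ and the bound are the same at all its points. By Egorov's theorem, $E$ is exhausted up to a null set by compact sets $E'$ on which the density of $E$ tends to $1$ uniformly.

Given such an $E'$ and $b>0$, there is $h'\le h$ such that
$$|E\cap B(x,ar)|\ge\tfrac12|B(x,ar)|\quad\text{on}\quad\Omega=\{(x,r):\operatorname{dist}(x,E')<br,\ r<h'\}.$$
This gives (a). In case (b), Fubini's theorem gives
$$\iint_\Omega|F|^2\,\frac{dx\,dr}r\le C\int_EI_{a,h}F<\infty .$$
A second application of Fubini's theorem gives both conclusions almost everywhere on $E'$. ∎

**Proposition 3.2.** *Let $F\in C^1(\mathbb R^{d+1}_+)$, and suppose that $r|\nabla F|$ is non-tangentially bounded at each point of $E$.*

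(a) *If $F(x,r)$ has a finite limit as $r\to0$ for each $x\in E$, then $F$ has a non-tangential limit almost everywhere on $E$.*

(b) *If $\int_0^1|F(x,r)|^2\,dr/r<\infty$ for each $x\in E$, then $I_{1,1}F<\infty$ almost everywhere on $E$.*

*Proof.* By Proposition 3.1(a) we may assume that $E$ is bounded and that $r|\nabla F|\le C$ in $\Gamma_1^1(x)$ for all $x\in E$.

(a) We may also assume that the convergence is uniform on $E$, so that the limit is continuous there. Let $x_0\in E$ be a point of density, and let $(x,r)$ tend to $(x_0,0)$ in a cone. There are points $x'\in E$ with $|x-x'|=o(r)$, and then $F(x,r)-F(x',r)\to0$.

(b) We may assume that the vertical integrals are uniformly bounded on $E$. Let $E'\subset E$ be compact and let $h\le1$ be such that $|E\cap B(x,s)|\ge\frac12|B(x,s)|$ for $x\in E'$ and $s<h$. Put $\varrho(x)=\operatorname{dist}(x,E')$.

Suppose $\varrho(x)<r<h$, and let $x^*\in E'$ be a point nearest to $x$. Comparing $F(x,r)$ with its average over $E\cap B(x^*,\varrho(x))$, we get
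$$|F(x,r)|\le C\,\mathcal M\big(1_EF(\cdot,r)\big)(x)+C\varrho(x)/r ,$$
where $\mathcal M$ is the Hardy–Littlewood maximal operator. When $\varrho(x)=0$ the same bound follows by using small balls. Therefore
$$\iint_{\varrho(x)<r<h}|F|^2\,\frac{dx\,dr}r\le C\int_E\int_0^h|F|^2\,\frac{dr}r\,dx+C|\{\varrho<h\}|<\infty .$$
By Fubini's theorem, $I_{1,h}F<\infty$ almost everywhere on $E'$. ∎

The next two propositions concern polynomials.

**Proposition 3.3.** *Given a ball $B\subset\mathbb R^d$ and $L,\delta>0$, there is $C$ with the following property. For every polynomial $V$ of degree at most $N$, where $N\ge1$,*
$$\sup\{|V(x+w)|:\ w\in\mathbb C^d,\ |w|\le L/N\}\le C|V(x)|$$
*for all $x\in B$ outside a set of measure at most $\delta$.*

*Proof.* First consider a nonzero polynomial of one variable with zeros $a_k$, and let $\Lambda>1$.

The real part of $\sum(s-a_k)^{-1}$ is $\pi$ times the Hilbert transform of a measure of mass at most $N$. Its imaginary part has $L^1(\mathbb R)$ norm at most $\pi N$. Moreover,
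$$\int_{\mathbb R}\sum_k\log\big(1+N^{-2}|s-a_k|^{-2}\big)\,ds\le2\pi .$$
The weak type inequality for the Hilbert transform and Chebyshev's inequality therefore give, outside a set of length $C/\Lambda$,
$$\Big|\sum(s-a_k)^{-1}\Big|\le\Lambda N,\qquad\sum|s-a_k|^{-2}\le e^\Lambda N^2 .$$

Now fix $\theta\in\mathbb R^d$ with $0<|\theta|\le1$. Apply these bounds on each line parallel to $\theta$, and use $\log|1+\zeta|\le\operatorname{Re}\zeta+|\zeta|^2/2$. For $x\in B$ outside a set of measure $C_B/\Lambda$ we obtain
$$|V(x+\zeta\theta)|\le|V(x)|\exp\big(\Lambda N|\zeta|+e^\Lambda N^2|\zeta|^2\big),\qquad\zeta\in\mathbb C.\tag{3.1}$$

Choose $\Lambda\ge2C_B/\delta$. By Fubini's theorem, for $x$ outside a set of measure at most $\delta$, the vectors $\theta$ satisfying (3.1) fill at least half of the unit ball.

Fix such an $x$ and write $V(x+w)=\sum P_k(w)$, with $P_k$ homogeneous of degree $k$. Cauchy's estimate on $|\zeta|=L'/N$ gives
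$$|P_k(\theta)|\le C(\Lambda,L')\,(N/L')^k\,|V(x)|$$
for those $\theta$. By Section 2.3 the same bound holds on the complex unit ball, with an extra factor $C_1^k$, where $C_1$ depends only on $d$. Take $L'=2C_1L$ and sum over $k$. ∎

**Proposition 3.4.** *Let $j$ be an odd positive integer, $c>0$, $B$ a ball, and $\mu_n\to\infty$. Let $V_n$ be real polynomials of degree $O(\mu_n)$, and let $E_n\subset B$ satisfy $|B\setminus E_n|\to0$. If*
$$V_n\ge-1,\qquad(-\Delta)^jV_n\ge c\mu_n^{2j}V_n-1\qquad\text{on }E_n,$$
*then $|\{x\in B:V_n(x)>\mu_n\}|\to0$.*

*Proof.* Let $\phi(w)=(1-|w|^2)_+^{2j+1}$. Just inside the unit sphere we have $\Delta^j\phi>0$. Since $j$ is odd, it follows that $(-\Delta)^j\phi\le C_0\phi$ everywhere. Choose $L$ with $C_0L^{-2j}<c$.

Suppose that along a subsequence the sets $\{x\in B:V_n>\mu_n\}$ have measure at least $2\delta>0$. By Fubini's theorem, the relative measure of $B(x,L/\mu_n)\setminus E_n$ in $B(x,L/\mu_n)$ tends to $0$ in $L^1(B)$. Using Proposition 3.3, we can therefore choose points $x_n$ such that:

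- $V_n(x_n)>\mu_n$;
- the relative measure just mentioned tends to $0$ at $x=x_n$;
- the functions $W_n(w)=V_n(x_n+w/\mu_n)/V_n(x_n)$ are uniformly bounded on the complex ball $|w|\le2L$.

A subsequence of $W_n$ converges locally uniformly, with all derivatives, to a function $W$ with $W(0)=1$. On the real ball $|w|\le L$ we have $W\ge0$ and $(-\Delta)^jW\ge cW$. Hence
$$c\int W\phi(w/L)\,dw\le\int W\,(-\Delta)^j[\phi(w/L)]\,dw\le C_0L^{-2j}\int W\phi(w/L)\,dw .$$
This is impossible, because the last integral is positive. ∎

## 4. The proof of Theorem 1.2 for $\alpha<1$

In this section $0<\alpha<1$ and $v=v_\alpha$. The main estimate uses only the values of $v$ in one cone.

**Lemma 4.1.** *For each $a>0$ there are $A,C$, independent of $f$, with the following property. Put*
$$N_f(r)=\Big(r^{-d}\int_{|x|\le Ar}|v(x,r)|^2dx\Big)^{1/2}.$$
*Then for $r>0$, $|x|\le ar$, $2r\le s\le4r$ and $|\gamma|\le2$,*
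$$|U(x,r)|+r^{|\gamma|}|\partial^\gamma v(x,s)|\le C\sum_{l\ge0}2^{-l\alpha/2}N_f(2^lr).\tag{4.1}$$

*Proof. Step 1: a grand maximal function.* Fix $1<\sigma'<\sigma<1/\alpha$. Let $\mathcal A$ be the set of smooth $\psi$, supported in the closed unit ball, with $|\partial^\gamma\psi|\le|\gamma|!^{\,\sigma}$ for all $\gamma$. With the convention $v(\cdot,0)=f$, put
$$M(r)=\sup\big\{r^{-d}|\langle v(\cdot,s),\psi(\cdot/r)\rangle|:\ \psi\in\mathcal A,\ 0\le s\le r\big\}.$$
Since $f$ is a bounded distribution, $M$ is bounded on each $[\varepsilon,\infty)$.

Let $\chi$ be of Gevrey class $\sigma'$, supported in the unit ball and equal to $1$ on $|x|\le\frac12$. Put $\chi_0=\chi$ and $\chi_l=\chi(2^{-l}\cdot)-\chi(2^{1-l}\cdot)$ for $l\ge1$.

Suppose that $k$ is holomorphic and satisfies $|k(z)|\le|z|^{-d-\alpha}$ in
$$D_R=\{z\in\mathbb C^d:\ |\operatorname{Re}z|>R,\ |\operatorname{Im}z|<|\operatorname{Re}z|/4\}.$$
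Let $2^l\ge8R$. Cauchy's estimates and Leibniz's rule show that $2^{l(d+\alpha)}(\chi_lk)(2^l\cdot)\in C\mathcal A$. Here the inequality $\sigma'<\sigma$ absorbs all factors $C^{|\gamma|}$. Hence
$$|\langle v(\cdot,1),\chi_lk\rangle|\le C2^{-l\alpha}M(2^l).\tag{4.2}$$

*Step 2: the backward flow.* For $\psi\in\mathcal A$ we have $|\hat\psi(\xi)|\le Ce^{-c|\xi|^{1/\sigma}}$, and $1/\sigma>\alpha$. So for $|\tau|\le4$ the function $k_\tau$ defined by $\hat k_\tau=e^{\tau|\xi|^\alpha}\hat\psi$ is smooth and uniformly bounded, and
$$k_\tau=\sum_{n\ge0}\frac{\tau^n}{n!}(-\Delta)^{n\alpha/2}\psi .$$

Away from the origin, the kernel of $(-\Delta)^{s/2}$ is $c_s|x|^{-d-s}$, where
$$c_s=2^s\pi^{-d/2}\,\Gamma\big(\tfrac{d+s}2\big)\big/\Gamma\big(-\tfrac s2\big).$$
Thus $|c_{n\alpha}|\le C^nn!^{\,\alpha}$. For $|x|>1$ we obtain
$$k_\tau(x)=\int\psi(y)K_\tau(x-y)\,dy,\qquad K_\tau(z)=\sum_{n\ge1}\frac{\tau^nc_{n\alpha}}{n!}(z\cdot z)^{-(d+n\alpha)/2}.$$

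Because $\alpha<1$, this series is holomorphic for $|\operatorname{Im}z|<|\operatorname{Re}z|$. Together with its derivatives of order at most $2$, it is $O(|z|^{-d-\alpha})$ when $|\operatorname{Re}z|\ge1$ and $|\operatorname{Im}z|\le|\operatorname{Re}z|/2$. So (4.2) applies to a fixed multiple of $k_\tau$, with $R=2$. Taking $\tau=-t$ and letting $\psi$ concentrate at $0$, we also see that $p_t=K_{-t}$ for $|x|>1$ and $0<t\le4$.

*Step 3: absorption.* Let $0\le s\le1$ and $\tau=1-s^\alpha$. Then
$$\langle v(\cdot,s),\psi\rangle=\langle v(\cdot,1),k_\tau\rangle .$$
Let $A=2^J$ with $A\ge16(a+1)$, and split
$$k_\tau=\chi(\cdot/A)k_\tau+\sum_{l>J}\chi_lk_\tau .$$
By (4.2) and scaling,
$$M(r)\le C_AN_f(r)+C\sum_{l>J}2^{-l\alpha}M(2^lr),$$
where the second constant does not depend on $J$.

Put $M^*(r)=\sum_{i\ge0}2^{-i\alpha/2}M(2^ir)$, which is finite. Summing the last inequality over the radii $2^ir$ gives
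$$M^*(r)\le C_A\sum_{i\ge0}2^{-i\alpha/2}N_f(2^ir)+C2^{-J\alpha/2}M^*(r).$$
Fix $J$ so large that the last term can be absorbed. Then $M^*(r)$ is bounded by the right side of (4.1).

*Step 4: conclusion.* By scaling we may take $r=1$. Let $P_1$ be the Poisson kernel. For $|x|\le a$ and all multi-indices $\gamma$,
$$|\partial_y^\gamma P_1(x-y)|\le C^{|\gamma|+1}|\gamma|!\,(1+|y|)^{-d-1-|\gamma|}.$$
Decomposing with all the $\chi_l$, $l\ge0$, as in Step 1, we get
$$|U(x,1)|\le C\sum_l2^{-l}M(2^l)\le CM^*(1).$$

Finally,
$$\partial^\gamma v(x,s)=\big\langle v(\cdot,1),(\partial^\gamma p_{s^\alpha-1})(x-\cdot)\big\rangle .$$
For $2\le s\le4$ and $|\gamma|\le2$ this test function is uniformly bounded. By Step 2, (4.2) applies to a fixed multiple of it, with $R=2a+2$. Splitting it as in Step 3 gives $|\partial^\gamma v(x,s)|\le CN_f(1)+CM^*(1)$. ∎

*Proof of Theorem 1.2 for $\alpha<1$.* Clearly (i) implies (ii).

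**(ii) implies (i) and (iii).** By Proposition 3.1(a) and (2.1), at almost every point of $E$ the function $v$ is bounded in every cone, without truncation. At such points Lemma 4.1 shows that $U$, $r\nabla v$ and $r^2\nabla^2v$ are non-tangentially bounded.

By Propositions 2.2 and 3.1(b), $U$ has a finite vertical limit and a finite $g$-function almost everywhere on $E$. Since $\alpha<1$, Proposition 2.1 transfers both properties to $v$. Proposition 3.2, applied to $F=v$ and to $F=r\partial_iv$, now gives (i) and (iii).

**(iii) implies (i).** By Proposition 3.1(b), at almost every point of $E$ all the area integrals of $v$ are finite. Take such a point as the origin. Then $rN_{\partial_if}(r)\in\mathcal L$ for each $i$. Lemma 4.1 for $\partial_if$, together with (2.2), shows that for each $a$ the function
$$\omega(r)=r\sup\big\{|\nabla U(x,r)|+|\nabla v(x,s)|:\ |x|\le ar,\ 2r\le s\le4r\big\}$$
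belongs to $L^2((0,1),dr/r)$.

This has two consequences. First, $(S_{a,1}U)(0)<\infty$. Second,
$$\sup_{|x|\le as/4}s^2|\nabla v(x,s)|^2\le C\int_{s/4}^{s/2}\omega(r)^2\frac{dr}r\longrightarrow0\qquad(s\to0).$$
By the first consequence and Propositions 2.2 and 2.1(a), $v$ has a finite vertical limit almost everywhere on $E$. By the second, this limit is non-tangential. ∎

## 5. The proofs of Theorems 1.2 and 1.3 for $\alpha>1$

In this section $\alpha>1$ and $\beta=\alpha/(\alpha-1)$. We first recover $v_\alpha$ from the values of $U$ in a cone.

**Lemma 5.1.** *The function $v_\alpha(\cdot,r)$ is entire. There are $A\ge1$ and $C$, depending only on $\alpha$ and $d$, with the following property. Put*
$$m_f(s)=\sup\{|U(x,y)|:\ |x|\le As,\ s/A\le y\le As\}.$$
*Then for $r,\rho>0$ and $z\in\mathbb C^d$ with $|z|\le\rho/A$,*
$$|v_\alpha(z,r)|\le Ce^{C(\rho/r)^\beta}m_f(\rho)+C\int_\rho^\infty\Big(\frac rs\Big)^\alpha m_f(s)\,\frac{ds}s .\tag{5.1}$$

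*Proof.* Put
$$\varphi(w)=\int_0^\infty\alpha\lambda^{\alpha-1}e^{w\lambda-\lambda^\alpha}d\lambda .$$
This function is entire, and $|\varphi(w)|\le Ce^{C|w|^\beta}$ by Young's inequality.

Fix $0<\vartheta<\pi/(2\alpha)$ and $\pi/2-\vartheta<\omega<\pi/2$. Rotating the path of integration to $\arg\lambda=\pm\vartheta$ gives
$$|\varphi(w)|\le C|w|^{-\alpha}\qquad(\omega\le|\arg w|\le\pi/2).$$

For $\operatorname{Re}y>0$, integration by parts gives
$$\int_{\mathbb R}e^{y\lambda-(r\lambda_+)^\alpha}d\lambda=\varphi(y/r)/y .$$
Let $\mathcal C$ be the contour, oriented upwards, formed by the arc $|y|=\rho$, $|\arg y|\le\omega$ and the two rays $\arg y=\pm\omega$, $|y|\ge\rho$. Fourier inversion and Cauchy's theorem yield
$$e^{-(r\lambda)^\alpha}=\frac1{2\pi i}\int_{\mathcal C}e^{-y\lambda}\varphi(y/r)\frac{dy}y,\qquad\lambda\ge0 .$$

The Poisson kernel $P_y$ is holomorphic in $\operatorname{Re}y>0$, and each of its $x$-derivatives is bounded in $L^1$ for $y\in\mathcal C$. Therefore
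$$\partial^\gamma v_\alpha(0,r)=\frac1{2\pi i}\int_{\mathcal C}\partial^\gamma U(0,y)\,\varphi(y/r)\frac{dy}y .\tag{5.2}$$

It remains to bound $\partial^\gamma U(0,y)$ for $y\in\mathcal C$. Put $y_0=|y|/\cos\omega$, so that $|y-y_0|\le y_0\sin\omega$. Fix $\sin\omega<\kappa_1<\kappa_2<1$. If $A$ is large, then $|U|\le m_f(|y|)$ on the ball in $\mathbb R^{d+1}$ with centre $(0,y_0)$ and radius $\kappa_2y_0$. On the concentric ball of radius $\kappa_1y_0$, interior estimates give
$$|\partial^\gamma U|\le C^{|\gamma|}|\gamma|!\,|y|^{-|\gamma|}m_f(|y|).$$

If a harmonic function is bounded by $1$ in a ball, then its homogeneous Taylor term of degree $k$ is bounded there by $C(k+1)^d$. Summing the Taylor series of $\partial^\gamma U(0,\cdot)$ at $y_0$, we see that the last bound holds, up to a constant factor, at the complex point $(0,y)$.

Insert this into (5.2). It follows that $|\partial^\gamma v_\alpha(0,r)|$ is at most $C^{|\gamma|}|\gamma|!\rho^{-|\gamma|}$ times the right side of (5.1). By (2.1), bounds of this form hold uniformly at every centre and for every $\rho$, so $v_\alpha(\cdot,r)$ is entire. Summing its Taylor series, and enlarging $A$, gives (5.1). ∎

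The next lemma is the central step. It says that a lower bound on most vertical lines extends an estimate for $U$ from the upper part of a cone to the whole half-space.

**Lemma 5.2.** *There is $b=b(\alpha,d)>0$ with the following property. Let $f_n$ be real bounded distributions with extensions $U_n$ and $v_{\alpha,n}$. Let $E_n$ be measurable sets with $|B\setminus E_n|\to0$ for every ball $B$. Suppose that, with $C$ independent of $n$,*
$$|U_n(x,y)|\le Cy\qquad(y\ge1,\ |x|\le by),\tag{5.3}$$
$$v_{\alpha,n}(x,r)\ge-C/r\qquad(x\in E_n,\ r>0).\tag{5.4}$$
*Then $(U_n)$ is uniformly bounded on each compact subset of $\mathbb R^{d+1}_+$.*

*Proof. Step 1: a differential equation.* By (2.3), condition (5.4) persists when $\alpha$ is decreased. So we may assume that $\alpha=2j/q$, where $j$ is odd and $q=2j-1$. Then $\beta=2j$, and the solutions $u_n=p_t*f_n$ satisfy
$$(-\partial_t)^qu_n=(-\Delta)^ju_n .\tag{5.5}$$

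Take $b=A^2$, with $A$ from Lemma 5.1. By (5.3), $m_{f_n}(s)\le Cs$ for $s\ge A$. Lemma 5.1 with $\rho=A(1+|z|+r)$ gives, for every $R$,
$$|u_n(z,t)|\le C_R(1+t^{1/\alpha})\exp(C_Rt^{-q})\qquad(z\in\mathbb C^d,\ |z|\le R).\tag{5.6}$$

*Step 2: a claim.* Fix $B=B(0,R)$ and $\theta>0$. We claim that there are $n_0$ and $t_0>0$ such that
$$\sup_{x\in B}\int_1^2|u_n(x,t\tau)|\,d\tau\le\exp(5\theta t^{-q})\qquad(n\ge n_0,\ t\le t_0).\tag{5.7}$$
The hypotheses pass to subsequences. It therefore suffices to prove (5.7) for large $n$ and $t=t_n$, where $t_n\to0$ is an arbitrary sequence. Write $\mu=\mu_n=t_n^{-q}$.

We shall use the following consequence of Cauchy's estimates. If entire functions are bounded by $e^{O(\mu)}$ on each compact set, then suitable Taylor polynomials of degree $O(\mu)$ approximate them in $C^{2j}(B)$ to within $e^{-\mu}$.

*Step 3: a differential inequality on $E_n$.* Choose $T\ge2$ with $C_RT^{-q}\le\theta$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,T]$ and to $0$ on $[2T,\infty)$. Put
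$$w_n(\tau)=\chi(\tau)\exp(-\theta\mu\tau^{-2j}),\qquad F_n(z)=\int_0^\infty u_n(z,t_n\tau)\,w_n(\tau)\,d\tau .$$
Since $2j>q$, (5.6) shows that $F_n$ is entire and bounded by $e^{O(\mu)}$ on compact sets. By (5.5) and integration by parts,
$$(-\Delta)^jF_n=\mu\int_0^\infty u_n(\cdot,t_n\tau)\,w_n^{(q)}(\tau)\,d\tau .$$

On $(0,T]$ we have
$$w_n^{(q)}=\tau^{-q}Q(\theta\mu\tau^{-2j})\,w_n ,$$
where $Q$ is a polynomial of degree $q$ with positive leading coefficient. Hence $w_n^{(q)}\ge c\mu^qw_n$ there for large $n$, with $c=c(\theta,T)>0$.

Let $x\in E_n\cap B$, and consider
$$(-\Delta)^jF_n(x)-c\mu^{2j}F_n(x)=\mu\int_0^{2T}u_n(x,t_n\tau)\big(w_n^{(q)}-c\mu^qw_n\big)\,d\tau .$$
On $(0,T]$ the weight is nonnegative, and $u_n(x,t_n\tau)\ge-C(t_n\tau)^{-1/\alpha}$ by (5.4). This part of the integral therefore contributes at least $-\mu^C$. On $[T,2T]$ we have $|u_n|\le Ce^{\theta\mu}$ by (5.6), and the weight is at most $\mu^C$ in absolute value. Thus, on $E_n\cap B$,
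$$(-\Delta)^jF_n\ge c\mu^{2j}F_n-\mu^Ce^{\theta\mu}.$$
Similarly, (5.4) gives
$$\int u_n^-(x,t_n\tau)\,w_n(\tau)\,d\tau\le\mu^C\qquad(x\in E_n),\tag{5.8}$$
where $u_n^-$ is the negative part of $u_n$. In particular $F_n\ge-\mu^C$ on $E_n$.

*Step 4: proof of the claim.* Let $V_n$ be an approximating Taylor polynomial of $e^{-2\theta\mu}F_n$, as in Step 2. For large $n$ it satisfies the hypotheses of Proposition 3.4. So there are sets $Z_n$, containing $B\setminus E_n$ and with $|Z_n|\to0$, such that
$$F_n\le(\mu+1)e^{2\theta\mu}\qquad\text{on }B\setminus Z_n .$$
We have $w_n\ge e^{-\theta\mu}$ on $[1,2]$. With (5.8) this gives, for large $n$,
$$\int_1^2|u_n(x,t_n\tau)|\,d\tau\le e^{4\theta\mu}\qquad(x\in B\setminus Z_n).$$

Now take arbitrary points $x_n\in B$ and put
$$G_n(z)=\int_1^2u_n(z,t_n\tau)\operatorname{sgn}u_n(x_n,t_n\tau)\,d\tau .$$
This entire function is bounded by $e^{O(\mu)}$ on compact sets and by $e^{4\theta\mu}$ on $B\setminus Z_n$. Proposition 2.3, applied to its approximating Taylor polynomial, gives $G_n(x_n)\le e^{4\theta\mu+o(\mu)}$. This proves (5.7).

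*Step 5: return to $U_n$.* Let $(x,y)$ range over a compact subset of $\mathbb R^{d+1}_+$, with $|x|<R$. Fix $Y\ge\max(1,R/b)$. By (2.3),
$$U_n(x,y)-\frac yYU_n(x,Y)=\int_0^\infty v_{\alpha,n}(x,s)\Big[\eta\Big(\frac sy\Big)-\frac yY\eta\Big(\frac sY\Big)\Big]\frac{ds}s .$$

By (2.4) the bracket is $O(s^{-2})$ as $s\to\infty$. As $t=s^\alpha\to0$ it is $O(\exp(-c_1t^{-q}))$, where $c_1>0$ does not depend on $\theta$. Choose $\theta$ with $5\theta<2^{-q}c_1$.

Applying (5.7) on dyadic intervals bounds the part of the integral where $t\le t_0$, uniformly in $n\ge n_0$. On the remaining part, (5.6) gives $|v_{\alpha,n}(x,s)|\le Cs$, so this part is bounded too. Finally, $|U_n(x,Y)|\le CY$ by (5.3). ∎

*Proof of Theorems 1.2 and 1.3 for $\alpha>1$.* The implications (i)⇒(ii)⇒(iv) are clear, and (iii)⇒(v) follows from Proposition 3.1(b). Three steps remain.

**(vi) implies (i) and (iii).** Suppose that $U$ has the non-tangential limit $\ell$ at the origin. Then $m_{f-\ell}$ is bounded and tends to $0$ at $0$. By (5.1) with $\rho=Aar$, the function $v_\alpha$ tends to $\ell$ in $\Gamma_a^1(0)$. This gives (i).

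By Propositions 2.2 and 3.1(b), at almost every point of $E$ all the area integrals of $U$ are finite. Take such a point as the origin. The mean value property shows that $s\,m_{\partial_if}(s)\in\mathcal L$. Apply (5.1) to $\partial_if$ with $\rho=Ar$, and use (2.2). We find that $r\sup_{|x|\le r}|\nabla v_\alpha(x,r)|$ lies in $L^2((0,1),dr/r)$. This gives (iii).

**(iv) implies (vi).** After a countable decomposition of $E$ and the addition of a constant to $f$, we may assume that $v_\alpha\ge1$ on $E\times(0,\infty)$. Then $U\ge1$ there as well. Take a point of density belonging to $E$ as the origin, and put
$$m(y)=\max_{|x|\le by}|U(x,y)|,\qquad\Lambda(y)=m(y)/U(0,y).$$
By (2.1), $\Lambda$ is bounded on each $[\varepsilon,\infty)$.

Consider any sequence $r_n\to0$ such that
$$\sup_{y\ge r_n}\Lambda(y)\le C\Lambda(r_n).\tag{5.9}$$
For $y\ge1$, Proposition 2.1(c) gives
$$m(r_ny)\le C\Lambda(r_n)\,U(0,r_ny)\le Cy\,m(r_n).$$
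So Lemma 5.2 applies to $f_n=f(r_n\cdot)/m(r_n)$ and $E_n=E/r_n$. A subsequence of
$$U_n(x,y)=U(r_nx,r_ny)/m(r_n)$$
converges locally uniformly to a harmonic function $H$.

Since $U_n\ge0$ on $E_n\times(0,\infty)$, we have $H\ge0$. Also $\max_{|x|\le b}H(x,1)=1$. By the minimum principle, $H>0$ everywhere.

If $\Lambda$ were unbounded, we could choose $r_n\to0$ satisfying (5.9) with $\Lambda(r_n)\to\infty$. Then $H(0,1)=0$, a contradiction. So $\Lambda$ is bounded. As $\Lambda\ge1$, (5.9) now holds for every sequence $r_n\to0$.

Since every limit $H$ is positive, we have $U>0$ in $\Gamma_b^h(0)$ for some $h>0$. Proposition 2.2 gives (vi).

**(v) implies (vi).** Fix $1<\alpha_0<\alpha$, and let $b=b(\alpha_0,d)$. By Proposition 2.1(b) and a countable decomposition, we may assume that $gU<\infty$ on $E$ and that
$$|\nabla v_{\alpha_0}(x,r)|+|\nabla U(x,r)|\le C/r\qquad(x\in E,\ r>0).\tag{5.10}$$
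Take a point of density of $E$ as the origin, fix $i$, and put
$$m(y)=\max_{|x|\le by}|\partial_iU(x,y)| .$$

Suppose that $y\,m(y)$ is unbounded. By (2.1) there are $r_n\to0$ such that $r_nm(r_n)\to\infty$ and $y\,m(y)\le2r_nm(r_n)$ for all $y\ge r_n$. Lemma 5.2, with exponent $\alpha_0$, applies to $f_n=(\partial_if)(r_n\cdot)/m(r_n)$ and $E_n=E/r_n$.

Hence a subsequence of $U_n$ converges locally uniformly to a function $H$ with $\max_{|x|\le b}|H(x,1)|=1$. But by (5.10),
$$|U_n(x,y)|\le\frac{C}{y\,r_nm(r_n)}\longrightarrow0\qquad(x\in E_n).$$
So $H=0$, a contradiction.

Thus $y|\nabla U|$ is non-tangentially bounded almost everywhere on $E$. By interior estimates, so is $y^2|\nabla^2U|$. Proposition 3.2(b) with $F=y\,\partial_iU$ gives $S_{1,1}U<\infty$ almost everywhere on $E$. Proposition 2.2 gives (vi). ∎

## 6. The proof of Proposition 1.4

For $k\ge1$ let $C_k$ be a closed nowhere dense subset of the unit circle, of normalized measure greater than $1-2^{-k}$. The compact set
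$$K_k=\{\rho\zeta:\ 0\le\rho\le1,\ \zeta\in C_k\}$$
has empty interior and connected complement. By Lavrentiev's theorem, holomorphic polynomials are dense in $C(K_k)$. So there is a polynomial $h_k$ with $h_k(0)=0$ and $\big|h_k(z)-|z|\big|<2^{-k}$ on $K_k$.

Choose integers $n_k\ge2^k(1+\|h_k\|)$, where $\|h_k\|$ is the sum of the moduli of the coefficients of $h_k$. Then
$$f(x)=\sum_k\operatorname{Re}h_k(e^{in_kx_1})$$
is the $x_1$-derivative of a bounded periodic function. Its Poisson integral is
$$U(x,y)=\sum_k\operatorname{Re}h_k(e^{-n_ky}e^{in_kx_1}).$$

By the Borel–Cantelli lemma, for almost every $x$ we have $e^{in_kx_1}\in C_k$ for all large $k$. For such $x$,
$$U(x,y)\ge\sum_ke^{-n_ky}-C(x)\longrightarrow+\infty\qquad(y\to0).$$
This is the assertion for $\alpha=1$. Proposition 2.1(a) gives it for $\alpha<1$. ∎
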